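\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ball}{Ball}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Analyst's TSP in Hilbert Space:\\ A Short Proof by Gaussian Slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schul's traveling salesman theorem compares the least length of a connected set containing a given subset of Hilbert space with its diameter plus a multiscale sum of squared Jones $\beta$ numbers. We give short, self-contained proofs of both inequalities. To bound the sum by the length, we cut the set with a Gaussian random hyperplane and count pairs of intersection points. This is a dimension-free form of the integral-geometric method of Bishop and Peres, and it needs no parameterization, classification of arcs, or martingale. To bound the length by the sum, we compare minimal spanning forests of consecutive nets. For curves, the first argument also bounds the sum by Hausdorff length minus diameter, which answers a question of Krandel.

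\medskip\noindent
{\bf Mathematics Subject Classification (2020):} 28A75, 53C65
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic Notation and Definitions}
We first fix notation and review earlier proofs. The theorems are stated in Subsection \ref{results}.

\subsubsection*{Balls, Nets and Multiresolution Families}
Throughout, $H$ is a real Hilbert space with norm $|\cdot|$, and $\ball(x,r)$ is a closed ball. If $Q=\ball(x,r)$, then $2Q=\ball(x,2r)$. A set is \emph{$\epsilon$-separated} if distinct points of it are more than $\epsilon$ apart. An \emph{$\epsilon$-net} of $K$ is a maximal $\epsilon$-separated subset of $K$, so every point of $K$ is within $\epsilon$ of one of its points.

Given $K\subset H$, a number $A>1$, and $2^{-n}$-nets $X_n$ of $K$ with $X_{n_0}\subset X_{n_0+1}\subset\cdots$, the associated \emph{multiresolution family} is
\[
\G^K=\{\ball(x,A2^{-n}): n\geq n_0,\ x\in X_n\}.
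\]

\subsubsection*{Length and Networks}
We write $\cH^1$ for one-dimensional Hausdorff (outer) measure. All our graphs are finite, with vertices in $H$ and straight edges, and $\ell(G)$ is the sum of the edge lengths of $G$. A \emph{network} is a connected graph. We also regard a network as a subset of $H$.

\subsubsection*{The Jones $\beta$ Numbers}
For a ball $Q$ of radius $R$ that meets $K$, put
\[
w_K(Q)=\inf_{L\text{ line}}\ \sup_{y\in K\cap Q}\dist(y,L),\qquad \beta_K(Q)=\frac{w_K(Q)}{R}.
\]
Thus $\beta_K^2(Q)\diam(Q)=2w_K^2(Q)/R$. The letter $C$ and the symbol $\lesssim$ always refer to absolute constants.

\subsection{The Analyst's Traveling Salesman Theorem and Its Proofs}

\subsubsection*{Overview}
Jones \cite{J} characterized the subsets of rectifiable curves in the plane by a sum of $\beta^2\diam$ over dyadic squares. His construction of a curve works in $\R^d$, and Okikiolu \cite{Ok} proved the converse estimate there. Their constants grow with $d$. Schul \cite{S} replaced dyadic cubes by $\G^K$ and formulated the theorem in Hilbert space.

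The hard half is the bound of the sum by the length. Schul's argument for it has gaps, which were repaired by Badger and McCurdy \cite{BM1,BM2} and by Krandel \cite{Kr}. To our knowledge these are the only complete proofs in Hilbert space. Both keep Schul's architecture. The set is parameterized, and the arcs in each ball are sorted by flatness. Curved arcs are treated by Okikiolu's method, after building filtrations. Almost flat arcs are treated by nested cores and martingale weights, with a long case analysis.

For the other half, Schul adapts Jones' construction, with five cases and a system of auxiliary segments. Badger, Naples and Vellis \cite{BNV} give a version that builds parameterizations along the way.

\subsubsection*{More Details}
In finite dimensions there is a different route, taken by Bishop and Peres in the plane \cite[Chapter 10]{BP} and by Bishop in $\R^d$ \cite{B}. By Crofton's formula, length is the integral of the number of intersections with a hyperplane. One bounds $\beta^2(Q)\diam(Q)$ by the measure of the hyperplanes that cut the curve in two separated places near $Q$, and then counts how many cubes can use the same hyperplane. The estimates depend on $d$, which is why Krandel used Schul's method to carry Bishop's results to Hilbert space (see the introduction of \cite{Kr}). We show that this route can be made dimension-free, and that the resulting proof is short.

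\subsection{Results}\label{results}
The first three theorems are Theorems 1.1, 1.2 and 1.5 of \cite{S}. The proofs are new.

\begin{theorem}\label{nec}
If $A>1$ and $\Gamma\subset H$ is a connected set containing $K$, then
\[
\sum_{Q\in\G^K}\beta_\Gamma^2(Q)\diam(Q)\lesssim A^3\log(2A)\,\cH^1(\Gamma).
\]
Here it suffices that each $X_n$ be a $2^{-n}$-separated subset of $\Gamma$.
\end{theorem}

\begin{theorem}\label{int}
If $A>1$ and $\Gamma\subset H$ is connected, then
\[
\int_0^\infty\!\!\int_\Gamma\frac{\beta_\Gamma^2(\ball(x,At))}{\cH^1(\Gamma\cap\ball(x,t))}\,d\cH^1(x)\,dt\lesssim A^3\log(2A)\,\cH^1(\Gamma).
\]
\end{theorem}

\begin{theorem}\label{suf}
If $A\geq40$ and $2^{-n_0}\geq\diam(K)$, then $K$ lies in a connected set $\Gamma_0$ with
\[
\cH^1(\Gamma_0)\lesssim\diam(K)+A\sum_{Q\in\G^K}\beta_K^2(Q)\diam(Q).
\]
When the right side is finite, $\Gamma_0$ is a Lipschitz image of a compact interval.
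\end{theorem}

A connected set $\Gamma\supset K$ has $\beta_K\leq\beta_\Gamma$ and $\diam(K)\leq\cH^1(\Gamma)$. So Theorems \ref{nec} and \ref{suf} give the characterization.

\begin{cor}
Let $A\geq40$ and $2^{-n_0}\geq\diam(K)$. Up to factors depending only on $A$,
\[
\diam(K)+\sum_{Q\in\G^K}\beta_K^2(Q)\diam(Q)\ \sim\ \inf\{\cH^1(\Gamma):\Gamma\supset K\text{ connected}\}.
\]
\end{cor}

A few more lines sharpen Theorem \ref{nec}.

\begin{theorem}\label{sharp}
If $A>1$ and $\Gamma\supset K$ is a continuous image of $[0,1]$ with $\cH^1(\Gamma)<\infty$, then
\[
\sum_{Q\in\G^K}\beta_\Gamma^2(Q)\diam(Q)\lesssim A^3\log(2A)\,\bigl(\cH^1(\Gamma)-\diam(\Gamma)\bigr).
\]
\end{theorem}

Krandel \cite[Theorem A]{Kr} proved such a bound for Jordan arcs and $A>200$, with the distance between the endpoints in place of the diameter. He asked whether it holds for curves that are not injective \cite[Remark 1.12]{Kr}. Theorem \ref{sharp} shows that it does.

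\subsubsection*{Outline}
Section \ref{s:nec} proves Theorem \ref{nec} by double counting. Roughly, a hyperplane \emph{marks} a ball if it meets $\Gamma$ very near the center, and again at a distance comparable to the radius. A hyperplane that meets $\Gamma$ in $N$ points marks $\lesssim N\log(2A)$ balls (Lemma \ref{count}). The hyperplanes that mark $Q$ have measure $\gtrsim A^{-3}\beta^2(Q)\diam(Q)$ (Lemma \ref{local}). Crofton's formula finishes the proof.

Two choices remove the dimension. Gaussian normal vectors make the lower bound on the measure the same in every $\R^d$. Requiring one intersection point near the center makes the count independent of how much the balls overlap.

Section \ref{s:suf} proves Theorem \ref{suf}. We span each net by a cheapest forest, charging $10\cdot2^{-n}$ per component. The charge halves at each scale, and the saving pays for growth at the leaves. Two routine lemmas are proved in the appendix. No result from the papers cited is used in the proofs.

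\subsubsection*{Constants}
We have not optimized the constants. For comparison, \cite{S} reports growth $A^{9/2}\log A$ and takes $A>200$ in the construction.

\section{Acknowledgements}
Several ideas below are borrowed. The formulation by nets is Schul's \cite{S}. The plan of Section \ref{s:nec}, Crofton's formula combined with a count of separated pairs of intersection points, comes from \cite{BP,B}. Discounting one intersection point per hyperplane, as in Theorem \ref{sharp}, is from \cite{B}. The Gaussian measure on hyperplanes is classical; it underlies the usual embedding of Hilbert space in $L^1$.

In Section \ref{s:suf}, the ordering of a flat set and the Pythagorean estimate go back to Jones \cite{J} (see also \cite[Section 2]{BNV}). The charge per component plays the role of the extra segments in \cite{J,S} and of the phantom mass in \cite{BNV}. The lemmas in the appendix are standard, and similar arguments appear in the appendix of \cite{S}.

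What we add are the dimension-free Lemmas \ref{count}--\ref{local}, and the use of minimal forests in place of an inductively maintained curve.

\section{Proof of Theorems \ref{nec}, \ref{int} and \ref{sharp}}\label{s:nec}

\subsection{Preliminaries, Notation and Definitions}
The next lemma, proved in the appendix, will let us replace $\Gamma$ by a network.

\begin{lemma}\label{approx}
Let $\Gamma\subset H$ be connected with $0<\cH^1(\Gamma)<\infty$, and let $F\subset\Gamma$ be finite. For all small $\epsilon>0$ there are a finite $\epsilon$-net $Y\supset F$ of $\Gamma$ and a network $T\supset Y$ with $\ell(T)\leq4\cH^1(\Gamma)$.
\end{lemma}

A network lies in a finite-dimensional subspace. So fix a network $T\subset\R^d$ with at least one edge, a number $A>1$, and $2^{-n}$-separated sets $X_n\subset T$ for $n\in\Z$. Let $\G$ be the family of balls $\ball(x,A2^{-n})$ with $x\in X_n$. Our goal is the following.

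\begin{proposition}\label{network}
$\displaystyle\sum_{Q\in\G}\beta_T^2(Q)\diam(Q)\lesssim A^3\log(2A)\,\ell(T)$.
\end{proposition}

Parameterize hyperplanes as $P=\{y:\ip{g}{y}=t\}$ with $(g,t)\in\R^d\times\R$. Let $\mu$ be $\sqrt{\pi/2}$ times the product of the standard Gaussian measure in $g$ and Lebesgue measure in $t$. For fixed $g$, the values of $t$ for which $P$ meets a segment $[a,b]$ form an interval of length $|\ip{g}{a-b}|$. This length has mean $\sqrt{2/\pi}\,|a-b|$, so
\begin{equation}\label{segment}
\mu\{P:P\text{ meets }[a,b]\}=|a-b|.
\end{equation}
Almost every $P$ misses the vertices of $T$, and so meets each edge at most once. Summing \eqref{segment} over the edges gives the form of Crofton's formula that we need:
\begin{equation}\label{crofton}
\int\#(T\cap P)\,d\mu(P)\leq\ell(T).
\end{equation}
By the intermediate value theorem, a hyperplane that meets $[a,b]$ meets every connected set containing $a$ and $b$.

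Whenever $n$ is understood, we write
\[
r=2^{-n},\qquad\rho=r/16.
\]
A set $Z$ \emph{marks} the ball $Q=\ball(x,Ar)\in\G$ if it contains points $p,q$ with
\begin{equation}\label{mark}
|p-x|\leq7\rho,\qquad\rho\leq|p-q|\leq2Ar.
\end{equation}
Let $M_Q$ be the set of hyperplanes $P$ such that $T\cap P$ marks $Q$. Since $T$ is compact, this is a closed set of parameters $(g,t)$.

\subsection{A Hyperplane Marks Few Balls}

\begin{lemma}\label{count}
The number of balls of $\G$ marked by a nonempty finite set $Z$ is at most $C\log(2A)\,(\#Z-1)$.
\end{lemma}

\begin{proof}
Choose $2^{-m}$-nets $Z_m$ of $Z$ with $Z_m\subset Z_{m+1}$ for all $m\in\Z$. They increase from a single point to $Z$. Let $k=\lceil\log_2(6A)\rceil$.

Fix $n$. For each $x\in X_n$ whose ball is marked, take $p,q$ as in \eqref{mark}, and take $p',q'\in Z_{n+6}$ within $2^{-n-6}=\rho/4$ of $p,q$ respectively. Then
\[
|p'-x|<r/2,\qquad0<|p'-q'|\leq3Ar.
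\]
Since $X_n$ is $r$-separated, $p'$ determines $x$. So at most $\#(Z_{n+6}\setminus Z_{n-k})$ of these $x$ have $p'\notin Z_{n-k}$.

Suppose instead that $p'\in Z_{n-k}$. This set is $6Ar$-separated. Hence $q'\notin Z_{n-k}$, and $p'$ is the only point of $Z_{n-k}$ within $3Ar$ of $q'$. Thus $q'$ determines $p'$, and with it $x$. Again there are at most $\#(Z_{n+6}\setminus Z_{n-k})$ such $x$.

The total number of marked balls is therefore at most
\[
2\sum_{n\in\Z}(\#Z_{n+6}-\#Z_{n-k})=2(k+6)(\#Z-1).\qedhere
\]
\end{proof}

\subsection{A Non-Flat Ball Is Marked by Many Hyperplanes}

\begin{lemma}\label{two}
Let $I,J\subset\R^d$ be segments of length $\rho$ with $\diam(I\cup J)\leq R$. Let $L$ be the line containing $I$, and let $h=\max_{y\in J}\dist(y,L)$. Then
\[
\mu\{P:P\text{ meets both }I\text{ and }J\}\gtrsim\rho^3h^2/R^4.
\]
\end{lemma}

\begin{proof}
Assume $h>0$, and put $\theta=\rho h/(18R^2)\leq1/18$. Let $u$ and $v$ be unit vectors along $I$ and $J$. We find a chord from $I$ to $J$ that is transverse to both, and then use hyperplanes that almost contain it.

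The endpoints of $J$ are $2q_1-q_2$ and $2q_2-q_1$, where $q_1,q_2$ trisect $J$. Since $\dist(\cdot,L)$ is the norm of an affine map, some $q\in\{q_1,q_2\}$ has $\dist(q,L)\geq h/3$. Let $p_1,p_2$ trisect $I$. Twice the area of the triangle $p_1qp_2$ is at least $\rho h/9$, so its angle at $q$ has sine at least $2\theta$. The sine of the angle between lines obeys the triangle inequality. Hence, for some $p\in\{p_1,p_2\}$, the angle between $v$ and $e=(q-p)/|q-p|$ has sine at least $\theta$. The components $u',v'$ of $u,v$ orthogonal to $e$ then satisfy
\[
|v'|\geq\theta,\qquad|u'|=\frac{\dist(q,L)}{|q-p|}\geq\frac{h}{3R}=\frac{6\theta R}{\rho}.
\]

For a standard Gaussian vector $g$, consider the conditions
\[
|\ip{g}{u'}|\geq|u'|/2,\qquad|\ip{g}{v'}|\geq|v'|/2,\qquad|\ip{g}{e}|\leq\theta/4.
\]
Each of the first two fails with probability at most $1/\sqrt{2\pi}<2/5$. The third is independent of this pair and has probability at least $\theta/6$. So all three hold with probability at least $\theta/30$. When they do, using $\rho\leq R$, we get
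\[
|\ip{g}{u}|\geq2\theta R/\rho,\qquad|\ip{g}{v}|\geq\theta/4,\qquad|\ip{g}{q-p}|\leq\theta R/4.
\]
For such $g$, let $|t-\ip{g}{q}|\leq\rho\theta/12$. Then $P$ meets $J$, because $J$ contains $q\pm\frac{\rho}{3}v$. Also $|t-\ip{g}{p}|\leq\theta R/3$, so $P$ meets $I$, which contains $p\pm\frac{\rho}{3}u$. These hyperplanes have measure at least $(\theta/30)(\rho\theta/6)\gtrsim\rho^3h^2/R^4$.
\end{proof}

\begin{lemma}\label{local}
If $Q=\ball(x,Ar)\in\G$ and $r<\diam(T)$, then
\[
\beta_T^2(Q)\diam(Q)\lesssim A^3\mu(M_Q).
\]
\end{lemma}

\begin{proof}
Every $y\in T$ is more than $r/2=8\rho$ from some point of $T$. So we can follow a path in $T$ from $y$ until it first reaches distance $\rho$ from $y$. Let $I_y$ be the chord of this path and $L_y$ the line containing $I_y$. A hyperplane that meets $I_y$ meets $T\cap\ball(y,\rho)$. Fix also a point $x'\in T$ with $|x'-x|=6\rho$.

Let $a\in\{x,x'\}$, and let $y\in T\cap Q$ satisfy $|y-a|\geq3\rho$. The balls $\ball(a,\rho)$ and $\ball(y,\rho)$ are at least $\rho$ apart, and the first lies in $\ball(x,7\rho)$. Their union has diameter at most $Ar+8\rho\leq2Ar$. Hence every hyperplane meeting both $I_a$ and $I_y$ belongs to $M_Q$. By Lemma \ref{two} with $R=2Ar$,
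\begin{equation}\label{near}
I_y\text{ lies within distance }\eta:=CA^2\sqrt{r\,\mu(M_Q)}\text{ of }L_a.
\end{equation}

We claim that every $y\in T\cap Q$ is within $20\eta$ of $L_x$. If $|y-x|\geq3\rho$, this follows from \eqref{near}. Otherwise $3\rho\leq|y-x'|\leq9\rho$, so $y$ is within $\eta$ of its projection on $L_{x'}$. Writing $I_{x'}=[x',x'']$, this projection is $(1-\tau)x'+\tau x''$ with $|\tau|\leq9$. Both $x'$ and $x''$ are within $\eta$ of $L_x$, by \eqref{near} applied to $x$ and $x'$. So the projection is within $19\eta$ of $L_x$, which proves the claim.

Therefore $\beta_T^2(Q)\diam(Q)\leq2(20\eta)^2/(Ar)\lesssim A^3\mu(M_Q)$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Proposition \ref{network}]
Let $D=\diam(T)$. By Lemmas \ref{local} and \ref{count},
\begin{equation}\label{small}
\begin{split}
\sum_{Q\in\G:\ r<D}\beta_T^2(Q)\diam(Q)&\lesssim A^3\int\#\{Q\in\G:P\in M_Q\}\,d\mu(P)\\
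&\lesssim A^3\log(2A)\int\bigl(\#(T\cap P)-1\bigr)_+\,d\mu(P).
\end{split}
\end{equation}
The last integral is at most $\ell(T)$ by \eqref{crofton}. Each scale $r\geq D$ has at most one ball, and $w_T\leq D$. These scales contribute at most $\sum_{2^{-n}\geq D}2D^2\,2^{n}\leq4D\leq4\ell(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
We may assume $0<\cH^1(\Gamma)<\infty$, and it is enough to bound the sum over a finite subfamily. Let $F$ be the set of its centers. Take $Y$ and $T$ from Lemma \ref{approx}, with $\epsilon$ smaller than all the radii. For a ball $Q$ of the subfamily, each point of $\Gamma\cap Q$ is within $\epsilon$ of $Y\cap2Q$. Hence
\[
w_\Gamma^2(Q)\leq\bigl(w_T(2Q)+\epsilon\bigr)^2\leq2w_T^2(2Q)+2\epsilon^2.
\]
The centers lie in $T$, so Proposition \ref{network} applies to the balls $2Q$, with $2A$ in place of $A$. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
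Assume $0<\cH^1(\Gamma)<\infty$, and take $2^{-n}$-nets $X_n$ of $\Gamma$ for $n\in\Z$. Let $z\in X_n$, $x\in\Gamma\cap\ball(z,r)$ and $2r\leq t\leq4r$. Then $\ball(z,r)\subset\ball(x,t)$ and $\ball(x,At)\subset\ball(z,5Ar)$. So the integrand is at most
\[
\frac{(5/2)^2\,\beta_\Gamma^2(\ball(z,5Ar))}{\cH^1(\Gamma\cap\ball(z,r))},
\]
and these pairs $(x,t)$ contribute $\lesssim r\,\beta_\Gamma^2(\ball(z,5Ar))$ to the integral. Sum over $z$ and $n$, using Theorem \ref{nec} with $5A$ in place of $A$ and $n_0\to-\infty$.
\end{proof}

\subsection{Subtracting the Diameter}
This subsection is not needed for the other theorems.

\begin{proof}[Proof of Theorem \ref{sharp}]
We first show that Proposition \ref{network} holds with $\ell(T)-D$ in place of $\ell(T)$. Choose $a,b\in T$ with $|a-b|=D$. Every hyperplane meeting $[a,b]$ meets $T$. By \eqref{segment} and \eqref{crofton}, the last integral in \eqref{small} is therefore at most $\ell(T)-D$.

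For the scales $r\geq D$, let $z\in T$ be at distance $h$ from the line through $a$ and $b$. Almost every hyperplane meets zero or two sides of the triangle $abz$, and in the latter case it meets $T$. Hence $2\ell(T)\geq D+|a-z|+|z-b|$. By the Pythagorean theorem, each of the sides $[a,z]$ and $[z,b]$ is longer than its projection on that line by at least $h^2/(2D)$. It follows that $h^2\leq2D(\ell(T)-D)$. This bounds $w_T^2$, so these scales contribute at most $8(\ell(T)-D)$.

It remains to choose $T$ more carefully in the proof of Theorem \ref{nec}. Any two points of a path-connected metric space are joined by a simple arc. Start with one point of $Y$. Join each further point of $Y$ to the set already built by a simple arc in $\Gamma$, stopped at its first contact with that set. Cut the result at the points of $Y$ and at the junctions. This leaves finitely many arcs that meet only at endpoints. Their chords form a network $T\supset Y$ with $\ell(T)\leq\cH^1(\Gamma)$ and $\diam(T)\geq\diam(\Gamma)-2\epsilon$. Let $\epsilon\to0$ as before.
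\end{proof}

\section{Proof of Theorem \ref{suf}}\label{s:suf}

\subsection*{Cheapest Forests}
We may assume that $K$ has at least two points and that
\[
S:=\diam(K)+A\sum_{Q\in\G^K}\beta_K^2(Q)\diam(Q)<\infty.
\]
After discarding initial scales, $\diam(K)\leq2^{-n_0}<2\diam(K)$. In particular $X_{n_0}$ is a single point.

Let $c(G)$ denote the number of components of a graph $G$. When $X_n$ is finite, let $F_n$ minimize
\[
\ell(G)+10\cdot2^{-n}c(G)
\]
among graphs with vertex set $X_n$. Let $m_n$ be the minimum, and let $c_n=c(F_n)$. Deleting an edge cannot lower the cost, so $F_n$ is a forest whose edges have length at most $10\cdot2^{-n}$. Exchanging $[x,y']$ for $[y,y']$ cannot lower it either, so
\begin{equation}\label{exchange}
|y-y'|\geq|x-y'|\quad\text{whenever $y\neq y'$ are neighbors of $x$ in $F_n$.}
\end{equation}

\begin{lemma}\label{step}
If $X_n$ is finite, then so is $X_{n+1}$, and
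\[
m_{n+1}+2^{-n}c_n\leq m_n+CA\sum_{z\in X_{n+1}}\beta_K^2(Q_z)\diam(Q_z),
\]
where $Q_z=\ball(z,A2^{-n-1})$.
\end{lemma}

\begin{proof}
Put $s=2^{-n-1}$. The edges of $F_n$ have length at most $20s$, and $Q_z\supset\ball(z,40s)$. For $z\in X_{n+1}$, let $h_z=2w_K(Q_z)$, and choose a line $L_z$ such that $K\cap Q_z$ lies within $h_z$ of $L_z$. (If $h_z=0$, this set is collinear.) Put
\[
\sigma=\sum_{z\in X_{n+1}}\frac{h_z^2}{s}=2A\sum_{z\in X_{n+1}}\beta_K^2(Q_z)\diam(Q_z)<\infty.
\]
Call $z$ \emph{flat} if $h_z\leq s/10$. The number $N$ of non-flat points satisfies $Ns\leq100\sigma$.

\medskip\noindent{\bf Step 1: Order near a flat point.}
Let $z$ be flat. Any segment joining two points of $X_{n+1}\cap Q_z$ is longer than $s$, so its angle with $L_z$ has sine less than $1/5$. Order these points by their projections on $L_z$. Then:
\begin{enumerate}
\item[(a)] The projections are more than $0.9s$ apart. So on each side of a given point, at most two others lie within distance $2s$.
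\item[(b)] Any three of the points form an obtuse (possibly straight) angle at the middle one. So the outer two are strictly the farthest apart.
\item[(c)] A vertex $x$ of $F_n$ within $20s$ of $z$ has at most one neighbor on each side. Indeed, its neighbors lie in $Q_z$, and two on one side would contradict \eqref{exchange}, by (b).
\end{enumerate}
The balls $\ball(x,2s)$ with $x\in X_n$ cover $X_{n+1}$. By (a), any of them that contains a flat point contains at most five points of $X_{n+1}$. Since $N<\infty$, the set $X_{n+1}$ is finite.

\medskip\noindent{\bf Step 2: Counting leaves.}
By (c), all neighbors of a vertex of degree at least $3$ are non-flat. Root each component of $F_n$. A vertex $x$ has at least $\deg x-1$ children, so $\sum_x(\deg x-2)_+\leq N$. Since $F_n$ is a forest, $\sum_x(2-\deg x)=2c_n$. Adding these gives
\begin{equation}\label{leaves}
\sum_{x\in X_n}(2-\deg x)_+\leq2c_n+N.
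\end{equation}

\medskip\noindent{\bf Step 3: Adding the new points.}
For $z\in X_{n+1}\setminus X_n$, let $x(z)$ be a nearest point of $X_n$, so that $|z-x(z)|\leq2s$. If $z$ is flat, call it \emph{interior} when some edge of $F_n$ at $x(z)$ subtends an obtuse angle at $z$, and \emph{terminal} otherwise.

Assign each interior point $z$ to one such edge $[x,y]$. By (b), $z$ is between $x$ and $y$ in the order along $L_z$. Comparing $z$ with the point of $[x,y]$ that has the same projection on $L_z$ gives $\dist(z,[x,y])\leq2h_z$. Because the angle at $z$ is obtuse, the projection of $z$ on the line through $x$ and $y$ lies in $[x,y]$.

Replace each edge by the path through the points assigned to it, in the order of their projections on the edge. Let $a,a'$ be consecutive vertices of this path. Let $\delta,\delta'$ be their distances from the edge, and $\lambda$ the distance between their projections. Then
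\[
|a-a'|-\lambda\leq\frac{|a-a'|^2-\lambda^2}{|a-a'|}\leq\frac{(\delta+\delta')^2}{s}\leq\frac{2\delta^2+2\delta'^2}{s}.
\]
The numbers $\lambda$ add up to the length of the edge. So all the replacements together add at most $16\sigma$ to the length.

Join every remaining new point $z$ directly to $x(z)$. The non-flat ones add at most $2sN$. To count the terminal ones, fix $x\in X_n$ with $x=x(z_0)$ for some terminal $z_0$, and use the order along $L_{z_0}$. A terminal $z$ with $x(z)=x$ lies in $Q_{z_0}$, and it cannot be on the same side of $x$ as a neighbor $y$ of $x$. Indeed, by (b), if $z$ were between $x$ and $y$ then $z$ would be interior, and if $y$ were between $x$ and $z$ then $|z-y|<|z-x|$. By (a) and (c), at most $2(2-\deg x)_+$ terminal points are joined to $x$. By \eqref{leaves}, the terminal points add at most $4s(2c_n+N)$.

We have built a graph on $X_{n+1}$ with $c_n$ components and length at most $\ell(F_n)+8sc_n+C\sigma$. Since $m_n=\ell(F_n)+20sc_n$,
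\[
m_{n+1}\leq\ell(F_n)+18sc_n+C\sigma=m_n-2^{-n}c_n+C\sigma.\qedhere
\]
\end{proof}

\subsection*{Joining the Components}
Since $m_{n_0}\leq20\diam(K)$, summing Lemma \ref{step} gives
\begin{equation}\label{total}
\sup_n\ell(F_n)+\sum_{n\geq n_0}2^{-n}c_n\lesssim S.
\end{equation}
We choose, by induction, sets $E_n$ of edges with endpoints in $X_n$ such that $F_n\cup E_n$ is connected. Start with $E_{n_0}=\emptyset$. Each $z\in X_{n+1}\setminus X_n$ lies in the same component of $F_{n+1}$ as $x(z)$, since otherwise adding $[z,x(z)]$ would lower the cost. Hence $F_{n+1}\cup E_n\cup F_n$ is connected. The graph $F_{n+1}\cup E_n$ has at most $c_{n+1}$ components, so fewer than $c_{n+1}$ edges of $F_n$ suffice to connect it. Add those edges to $E_n$ to get $E_{n+1}$. Then
\[
\ell(E_{n+1})\leq\ell(E_n)+10\cdot2^{-n}c_{n+1}.
\]
By \eqref{total}, every $X_n$ lies in a network of length $\lesssim S$. The union of the $X_n$ is dense in $K$, so Theorem \ref{suf} follows from the next lemma, which is proved in the appendix.\qed

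\begin{lemma}\label{limit}
Let $Y_1\subset Y_2\subset\cdots$ be nonempty finite subsets of $H$, each contained in a network of length at most $\Lambda$. Then the closure of $\bigcup_jY_j$ lies in the image of a $1$-Lipschitz map $[0,2\Lambda]\to H$.
\end{lemma}

\section{Appendix}
\subsection{Proofs of the Two Point-Set Lemmas}

\begin{proof}[Proof of Lemma \ref{approx}]
Take $\epsilon<\diam(\Gamma)$ so small that $F$ is $\epsilon$-separated. For $y\in\Gamma$, connectedness shows that the $1$-Lipschitz function $z\mapsto|z-y|$ takes every value in $[0,\epsilon/2)$ on $\Gamma$. So the part of $\Gamma$ in the open ball of radius $\epsilon/2$ about $y$ has length at least $\epsilon/2$. These balls are disjoint as $y$ ranges over an $\epsilon$-separated subset of $\Gamma$, so such a subset has at most $2\cH^1(\Gamma)/\epsilon$ points.

Extend $F$ to an $\epsilon$-net $Y$, and join two points of $Y$ when they are at most $2\epsilon$ apart. This graph is connected, because the finitely many closed balls $\ball(y,\epsilon)$ cover the connected set $\Gamma$. A spanning tree $T$ has $\ell(T)\leq2\epsilon\,\#Y\leq4\cH^1(\Gamma)$.
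\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
A connected graph has a closed walk that traverses each edge twice. Following this walk at unit speed, we visit each $y\in Y_j$ at some time $t_j(y)\in[0,2\Lambda]$, and $|y-y'|\leq|t_j(y)-t_j(y')|$. Along a diagonal subsequence, $t_j(y)$ converges to a limit $t(y)$ for every $y\in\bigcup_jY_j$, and $|y-y'|\leq|t(y)-t(y')|$. Thus $t(y)\mapsto y$ is a well-defined $1$-Lipschitz map on a subset of $[0,2\Lambda]$. Extend it to the closure of this subset by continuity, affinely across the gaps, and by constants at the two ends. The extension is $1$-Lipschitz, and its image is compact and contains $\bigcup_jY_j$.
\end{proof}

\end{document}
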